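\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\fp}{f.p.}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The heat trace determines a curved conical singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact surface with one conical singularity, near which $g=dr^2+f(r)^2d\theta^2$. We give closed formulas for all half-integer and all logarithmic coefficients in the heat trace expansion, and we solve the corresponding inverse problem: If some even order derivative of $f$ is nonzero at $r=0$, for example if the Gaussian curvature is unbounded, then the heat trace expansion and the Euler characteristic determine the entire Taylor series of~$f$. This holds for every cone angle outside a countable subset of $(\pi,2\pi)$. In particular, real analytic teardrops of revolution with such a tip are determined by their Laplace spectrum among all analytic teardrops of revolution.
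\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
\noindent
The spectral geometry of spaces with conical singularities goes back to Cheeger~\cite{Ch83}, and complete heat trace expansions for curved cones are due to Br\"uning and Seeley~\cite{BS87}. We consider compact surfaces with finitely many singular points~$C$, near each of which
\begin{equation}
\label{eq:g}
g=dr^2+f(r)^2d\theta^2,\qquad f\in C^\infty([0,\varepsilon)),\quad f(0)=0,\quad \beta:=f'(0)>0,
\end{equation}
with $\theta\in\mathbb R/2\pi\mathbb Z$. The cone angle is $2\pi\beta$. For the Friedrichs Laplacian~$\Delta$ one has, as $t\searrow0$,
\begin{equation}
\label{eq:heat}
\tr e^{-t\Delta}\sim\frac1{4\pi t}\sum_{j=0}^\infty a_j(M)t^j+\sum_C\Bigl(\sum_{j=0}^\infty b_{j/2}(C)t^{j/2}+\sum_{j=1}^\infty c_j(C)t^j\log t\Bigr).
\end{equation}
At integer powers of~$t$, the singularities are mixed with integrals over the whole surface. The half-integer and the logarithmic terms come from the singularities alone. One would like to know what they say about the shape of the cone.

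Only the first term of each of these two sequences has been available. Suleymanova~\cite{Su17} studied both, and one has $c_1(C)=-\frac1{60}f''(0)^2/f'(0)$. Schueth~\cite{Sc25} found the correct value of $b_{1/2}(C)$ and proved that it is not a rational function of the cone angle if $f''(0)\neq0$. Looi and Sher~\cite{LS25} treated the coefficient of $t^{1/2}$ at curved corners of plane domains. Higher coefficients are known for orbifold points, see \cite{DGGW}, \cite{Sc19}, \cite{Uc17}, but there both sequences vanish.

We first compute both sequences completely. Put
$$q:=\frac{\beta^2\nu^2}{f^2}-\frac{f'^2}{4f^2}+\frac{f''}{2f},\qquad S_1:=\frac q2,\qquad S_{n+1}:=-\frac12\Bigl(S_n'+\sum_{i=1}^{n-1}S_iS_{n-i}\Bigr),$$
and let $\eta_j(\nu)$ be the coefficient of $r^{-1}$ in the formal Laurent series of~$S_j$. This is a polynomial in~$\nu^2$, and it vanishes for even~$j$. With $\eta:=\sum_j\eta_j(iy)z^{-j}$, we prove the following identities of formal series in~$z^{-1}$ (Theorem~\ref{thm:formulas}):
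\begin{align}
\sum_{j\text{ odd}}\Gamma(\tfrac j2)\,b_{j/2}(C)z^{-j}&=-\beta\int_0^\infty\Bigl(\frac{\arctan\bigl(\tanh(\pi y)\tan(\pi\eta)\bigr)}{\tanh(\pi\beta y)}-\pi\eta\Bigr)dy,\label{eq:B}\\
\sum_{j\ge1}\Gamma(j)\,c_j(C)z^{-2j}&=\frac\beta{2\pi}\int_0^\infty\log\Bigl(1-\frac{\sin^2(\pi\eta)}{\cosh^2(\pi y)}\Bigr)dy.\label{eq:C}
\end{align}

Our main result is that these formulas can be inverted. Define the \emph{index} of~$C$ as the least $\ell\ge1$ with $f^{(2\ell)}(0)\ne0$, and as $\infty$ if there is none. Index~$1$ means that the Gaussian curvature is unbounded near~$C$. We show (Theorem~\ref{thm:main}):

\smallskip
\emph{If a surface has exactly one conical singularity, of finite index, and its cone angle avoids a certain countable subset of $(\pi,2\pi)$, then the expansion~\eqref{eq:heat} determines all derivatives $f^{(n)}(0)$, among the surfaces with one singularity and the same Euler characteristic.}
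\smallskip

\noindent
Nothing is assumed about the metric away from~$C$. For index~$1$ the excluded angles lie in $(\frac{4\pi}3,2\pi)$. If the cone angle is less than $2\pi$, the competing surface may even have any number of singularities with angles different from~$2\pi$; the heat trace then shows that it has only one.

In the analytic category this gives an answer to Kac's question for teardrops, that is, spheres of revolution with one conical tip (Corollary~\ref{cor:teardrop}). For example, the surface $3(x_2^2+x_3^2)=x_1^2(1-x_1)$, $0\le x_1\le1$, is determined by its spectrum among all analytic spheres of revolution with smooth or conical poles. The classical results for smooth surfaces of revolution use information of a different kind. Br\"uning and Heintze~\cite{BH84} assume a mirror symmetry and use Sturm--Liouville theory. Zelditch~\cite{Ze98} treats analytic surfaces with a single equator, under nondegeneracy assumptions on the geodesic flow, by means of wave invariants. We need no mirror symmetry and no hypothesis on geodesics, and we use only the asymptotics~\eqref{eq:heat}.

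The method does not reach singularities of infinite index, such as orbifold points, and it relies on the rotational invariance in~\eqref{eq:g}. The excluded angles are those at which one step of our reconstruction degenerates. Such angles exist (Remark~\ref{rem:final}), and we do not know whether the spectrum determines the Taylor series of~$f$ there.

Several of our tools are known. We write a determinant as a sum of one-dimensional determinants, in the spirit of Lesch and Vertman~\cite{LV15}, and express these by solutions of the radial equation, as in~\cite{Le98}. The formal reduction of such an equation to Whittaker's equation is familiar from WKB analysis; see \cite{Ko00}, \cite{KKKT}. The third order equation in Lemma~\ref{lem:residue} is the classical one for the diagonal of the resolvent~\cite{GD75}. We prove the versions that we need.

Section~\ref{sec:prelim} fixes notation and describes the series~$\eta$. Formulas \eqref{eq:B} and~\eqref{eq:C} are derived in Section~\ref{sec:formulas}. The inverse problem is solved in Section~\ref{sec:inverse}.

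\section{Preliminaries}
\label{sec:prelim}

\begin{notrems}
\label{not:basic}
(i) By a \emph{surface} we mean a connected two-dimensional Riemannian manifold~$M$ whose metric completion~$\overline M$ is compact and arises by adding finitely many conical singularities of the form~\eqref{eq:g}.

(ii) We use the following facts from~\cite{BS87}, Theorem~7.1 and pp.~423--424; see also~\cite{Sc25}, Section~2. The expansion~\eqref{eq:heat} holds, the numbers $b_{j/2}(C)$ and $c_j(C)$ depend only on the germ of~$f$ at~$0$, and
$$a_1(M)=\tfrac13\int_MK,\qquad b_0(C)=\tfrac1{12}\bigl(\tfrac1\beta-\beta\bigr),$$
where $K$ is the Gaussian curvature. By the Gauss--Bonnet theorem, the constant term in~\eqref{eq:heat} is therefore
\begin{equation}
\label{eq:const}
\frac{\chi(\overline M)}6+\frac1{12}\sum_C\tau(\beta_C),\qquad\text{where }\tau(\beta):=\frac{(1-\beta)^2}\beta.
\end{equation}

(iii) Define a new smooth radial coordinate $x=r+O(r^2)$ by $dx/x=\beta\,dr/f$. Then
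$$g=\rho(x)(dx^2+\beta^2x^2d\theta^2),\qquad r=\int_0^x\sqrt\rho,\qquad f=\beta x\sqrt\rho.$$
We write $1+\sum_{n\ge1}p_nx^n$ for the Taylor series of~$\rho$, and $p_0:=1$. Knowing the Taylor series of~$f$ is equivalent to knowing $\beta$ and all~$p_n$. If $p_n=0$ for all odd $n<2\ell-1$, the above formulas show that the even part of the Taylor series of~$f$ starts with $\beta\frac{2\ell-1}{4\ell}p_{2\ell-1}r^{2\ell}$. So $C$ has index~$\ell$ if and only if $p_{2\ell-1}$ is the first nonzero coefficient with odd subscript.

(iv) Let $\nu_m:=|m|/\beta$ for $m\in\mathbb Z$, and put $s:=\log x$ and $W:=(f/\beta)^2=x^2\rho$. For $\nu=\nu_m$, the equation $(\Delta+z^2)(ue^{im\theta})=0$ for a radial function~$u$ is equivalent to each of the following:
\begin{align}
v_{rr}&=(z^2+q)v, & v&=\sqrt{f/\beta}\,u,\label{eq:r}\\
\tilde v_{xx}&=\Bigl(z^2\rho+\frac{\nu^2-1/4}{x^2}\Bigr)\tilde v, & \tilde v&=\sqrt x\,u,\label{eq:x}\\
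u_{ss}&=(\nu^2+z^2W)u.\label{eq:s}
\end{align}
\end{notrems}

\begin{definition}
\label{def:eta}
Let $Q=z^2Q_0+Q_1+Q_2z^{-2}+\dots$, where the $Q_k$ are formal Laurent series in one variable~$r$, and $Q_0=1+O(r)$. The Riccati equation $S'+S^2=Q$ has a unique formal solution $S=z\sqrt{Q_0}+S_0+S_1z^{-1}+\dots$ with Laurent series as coefficients. We let $\eta[Q]:=\Res S$ be its residue at $r=0$, taken coefficientwise. For our singularity we put
$$\eta(\nu,z)=\sum_{j\ge1}\eta_j(\nu)z^{-j}:=\eta[z^2+q].$$
These are the $\eta_j$ of the introduction. For instance, $\eta_1=-\frac{f''(0)}{2f'(0)}(\nu^2-\frac14)$ and $\eta_3=-\frac18\Res q^2$.
\end{definition}

\begin{lemma}
\label{lem:residue}
\begin{itemize}
\item[(i)] Let $X=\sum_{k\ge0}X_k(r)z^{-2k}$, where the $X_k$ are power series with $X_k(0)=0$ and $X_0'(0)=1$. Let $\{X,r\}=X'''/X'-\frac32(X''/X')^2$. If $Q=X'^2\,\tilde Q(X)-\frac12\{X,r\}$, then $\eta[Q]=\eta[\tilde Q]$.
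\item[(ii)] If $Q=z^2+\kappa/r+c/r^2$, with $\kappa$ and $c$ independent of~$r$, then $\eta[Q]=\kappa/(2z)$.
\item[(iii)] Let $S_-$ be the part of~$S$ which is odd in~$z$, and $G:=1/(2S_-)$. Then $\eta[Q]=\Res S_-$ and $G'''=4QG'+2Q'G$. If $Q$ depends on a parameter, and a dot denotes the derivative with respect to it, then $\dot\eta=\Res(G\dot Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $S=X'\tilde S(X)-X''/(2X')$, and the last term has no pole. Moreover, $\Res(X'X^n)$ equals $1$ for $n=-1$ and $0$ otherwise.

(ii) Here $S_1=\frac12(\kappa/r+c/r^2)$. By the recursion, the later $S_n$ contain only powers $r^{-k}$ with $k\ge2$.

(iii) The odd part of the Riccati equation says that the even part of~$S$ is $G'/(2G)$. This is the derivative of $\frac12\log(2zG)$ and has no residue. Inserting $S=(1+G')/(2G)$ into the Riccati equation gives $2GG''-G'^2+1=4QG^2$, and differentiation yields the third order equation. Finally, $\dot S'+2S\dot S=\dot Q$ implies $(G\dot S)'=G\dot Q-\dot S$. Now take residues.
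\end{proof}

\begin{corollary}
\label{cor:weights}
We have $\eta=\eta[z^2\rho+(\nu^2-\frac14)x^{-2}]$, computed in the variable~$x$. The coefficient $\eta_j$ vanishes for even~$j$. It is a universal polynomial in $\nu^2,p_1,\dots,p_j$, independent of~$\beta$, which is homogeneous of degree~$j$ if $p_n$ is given the weight~$n$ and $\nu$ the weight~$0$.
\end{corollary}

\begin{proof}
The potentials in \eqref{eq:x} and~\eqref{eq:r} are related as in Lemma~\ref{lem:residue}(i), with $X=r(x)$. The parity follows from Lemma~\ref{lem:residue}(iii), and the homogeneity from rescaling~$x$.
\end{proof}

\section{Explicit formulas for $b_{j/2}(C)$ and $c_j(C)$}
\label{sec:formulas}

\noindent
This section is devoted to the following result.

\begin{theorem}
\label{thm:formulas}
For every conical singularity of the form~\eqref{eq:g}, the identities \eqref{eq:B} and~\eqref{eq:C} hold with $\eta=\eta(iy,z)$. The integrands are to be expanded in powers of~$z^{-1}$ and integrated term by term.
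\end{theorem}

These integrals converge. Indeed, with $T=\tanh(\pi y)$ we have
\begin{equation}
\label{eq:arctan}
\frac d{d\xi}\arctan(T\tan\xi)=\frac T{1-(1-T^2)\sin^2\xi},
\end{equation}
so all coefficients of the integrands are bounded near $y=0$ and decay exponentially.

\begin{notrems}
\label{not:model}
(i) Since the coefficients depend only on the germ of~$f$, we may work on $(0,R]\times S^1$, where $f$ is positive on $(0,R]$ and constant near~$R$, with the Dirichlet condition at $r=R$. The heat trace $Z(t)$ of this model has an expansion~\eqref{eq:heat} with one additional term, a multiple of $t^{-1/2}$. To see this, pass to the double, which is a flat cylinder near the circle $r=R$, and restrict to odd functions.

(ii) Summing over the eigenvalues of the model, put
$$\mathcal D(z):=\sum_\lambda\Bigl(\log\Bigl(1+\frac{z^2}\lambda\Bigr)-\frac{z^2}\lambda\Bigr)=\int_0^\infty(1-e^{-z^2t}-z^2t)Z(t)\frac{dt}t.$$
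The terms $t^{-1},t^{-1/2},t^0$ of~$Z$, restricted to $(0,1)$, contribute a combination of $z^2\log z$, $z^2$, $z$, $\log z$, $1$, up to an exponentially small error. Watson's lemma applies to the rest. Hence, as $z\to\infty$, $\mathcal D(z)$ has an expansion in these five functions, the powers $z^{-j}$, and the functions $z^{-2j}\log z$, where $j\ge1$. In this expansion,
\begin{equation}
\label{eq:watson}
\begin{aligned}
&\text{the coefficient of $z^{-j}$, $j$ odd, is }-\Gamma(\tfrac j2)b_{j/2}(C),\\
&\text{the coefficient of $z^{-2j}\log z$ is }2\Gamma(j)c_j(C).
\end{aligned}
\end{equation}

(iii) Let $s_0:=\log x(R)$. For $\nu\ge0$ let $u=e^{\nu s}\phi$ be the solution of~\eqref{eq:s} given by
$$\phi(s)=1+z^2\int_{-\infty}^s\frac{1-e^{-2\nu(s-s')}}{2\nu}W(s')\phi(s')\,ds',$$
where the fraction means $s-s'$ if $\nu=0$. Up to a factor, this is the only solution with finite energy at~$C$. Since $W=O(e^{2s})$, iteration shows that $\phi(s_0)$ is an entire function of~$z^2$ of order at most~$\frac12$. For $\nu=\nu_m$ its zeros are simple, and they are the negatives of the eigenvalues~$\lambda$ in the $m$th Fourier mode. By Hadamard's theorem,
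$$D(\nu,z):=\log\phi(s_0)\qquad(z>0)$$
is then the sum of $\log(1+z^2/\lambda)$ over these eigenvalues. The first iterate shows that the sum of their reciprocals is $\frac A{2\nu}+O(\nu^{-2})$, where $A:=\int_{-\infty}^{s_0}W\,ds$. Put $F(\nu,z):=D(\nu,z)-\frac{Az^2}{2\nu}$ for $\nu>0$, and $F(0,z):=D(0,z)$. Then
\begin{equation}
\label{eq:sum}
\mathcal D(z)=\sum_{m\in\mathbb Z}F(\nu_m,z)+\mathrm{const}\cdot z^2.
\end{equation}

(iv) With $\psi=\Gamma'/\Gamma$, define functions $\gamma_j$ by the formal identity
$$\sum_{j\ge1}\gamma_j(\nu)z^{-j}:=\log\frac{\Gamma(\nu+\frac12+\eta(\nu,z))}{\Gamma(\nu+\frac12)}=\sum_{k\ge1}\frac{\eta(\nu,z)^k}{k!}\psi^{(k-1)}(\nu+\tfrac12).$$
Only terms with $k\equiv j\pmod 2$ contribute to~$\gamma_j$.
\end{notrems}

We expand the summands in~\eqref{eq:sum} separately for small and for large~$\nu$.

\begin{proposition}
\label{prop:low}
There are real polynomials $\Pi_j(\nu)$, even in~$\nu$ if $j$ is odd, such that for each $J\ge1$, uniformly in $0\le\nu\le z^{1/4}$ as $z\to\infty$,
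\begin{multline*}
D(\nu,z)=Rz-(\nu+\tfrac12)\log z+\log\Gamma(\nu+1)+\Pi_0(\nu)\\
+\sum_{j=1}^J\bigl(\eta_j(\nu)\log z+\Pi_j(\nu)-\gamma_j(\nu)\bigr)z^{-j}+O(z^{-J/2}).
\end{multline*}
\end{proposition}

\begin{proof}
\emph{Step 1: A normal form.} Note that $r\bigl(q-(\nu^2-\frac14)r^{-2}\bigr)$ is smooth on $[0,R]$ and affine in~$\nu^2$. We look for formal series $X=r+\sum_{k\ge1}X_k(r)z^{-2k}$ and $\kappa=\sum_{k\ge0}\kappa_kz^{-2k}$, with $X_k\in C^\infty([0,R])$ and $X_k(0)=0$, such that
\begin{equation}
\label{eq:normal}
z^2+q=X'^2\Bigl(z^2+\frac\kappa X+\frac{\nu^2-1/4}{X^2}\Bigr)-\frac12\{X,r\}.
\end{equation}
The coefficients of $r/X$ and of $r(X'^2X^{-2}-r^{-2})$ are smooth on $[0,R]$. After multiplication by~$r$, the coefficient of $z^{-2k}$ in~\eqref{eq:normal} therefore reads
$$2rX_{k+1}'(r)+\kappa_k=H_k(r),$$
where $H_k$ is smooth and involves only $X_1,\dots,X_k$ and $\kappa_0,\dots,\kappa_{k-1}$. We put $\kappa_k:=H_k(0)$ and integrate to obtain~$X_{k+1}$. By induction, $X_k$ and $\kappa_{k-1}$ are polynomials of degree at most~$k$ in~$\nu^2$. Lemma~\ref{lem:residue}(i),(ii) gives $\kappa=2z\,\eta(\nu,z)$.

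\emph{Step 2: Comparison.} Fix a large~$N$, and truncate the two series after $X_N$ and $\kappa_{N-1}$. For $\nu\le z^{1/4}$ we have $X'=1+O(z^{-3/2})$, so $X$ is a coordinate. The defect in~\eqref{eq:normal}, multiplied by $r/z^2$, is a smooth function of $r$, $z^{-2}$ and $\nu^2z^{-2}$ near $[0,R]\times\{(0,0)\}$. Its Taylor expansion in the last two variables starts in degree $N+1$. Thus the defect is $O(z^{-N}/r)$. With $u$ from~\ref{not:model}(iii) and $v$ as in~\eqref{eq:r}, the function $w:=X'(0)^\nu X'^{1/2}v$ of the variable~$X$ satisfies
$$w_{XX}=\Bigl(z^2+\frac{\kappa+O(z^{-N})}X+\frac{\nu^2-1/4}{X^2}\Bigr)w,$$
and $X^{-\nu-1/2}w$ is $C^1$ with value~$1$ at $X=0$. For constant~$e$, the solution with this normalization and with $2ze$ in place of $\kappa+O(z^{-N})$ is
$$w_e:=X^{\nu+1/2}e^{-zX}\,{}_1F_1(\nu+\tfrac12+e;\,2\nu+1;\,2zX).$$
It is positive if $|e|<\frac12$. Choose $e_\pm=(\kappa\pm Lz^{-N})/(2z)$ with a sufficiently large constant~$L$; then $e_\pm=O(z^{-1/2})$. The Wronskians $w'w_{e_-}-ww_{e_-}'$ and $w_{e_+}'w-w_{e_+}w'$ vanish at $X=0$ and are nondecreasing. Hence $w_{e_-}\le w\le w_{e_+}$.

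\emph{Step 3: The endpoint.} Let $e=e_\pm$, $\alpha=\nu+\frac12+e$, $\alpha'=\nu+\frac12-e$ and $\zeta=2zX(R)$. Euler's integral gives
$${}_1F_1(\alpha;2\nu+1;\zeta)=\frac{\Gamma(2\nu+1)}{\Gamma(\alpha)}\exp(\zeta)\,\zeta^{-\alpha'}\cdot\frac1{\Gamma(\alpha')}\int_0^\zeta\exp(-t)\,t^{\alpha'-1}\Bigl(1-\frac t\zeta\Bigr)^{\alpha-1}dt.$$
As $\frac14\le\alpha,\alpha'=O(\zeta^{1/4})$, the range $t\ge\zeta/2$ contributes an exponentially small amount. For $t\le\zeta/2$ we expand $(1-t/\zeta)^{\alpha-1}$, with remainder $O((1+\alpha)^N(t/\zeta)^N)$. So the factor after the dot equals $U+O(z^{-N/2})$, where
$$U:=\sum_{n=0}^{N-1}\frac1{n!\,\zeta^n}\prod_{i=0}^{n-1}\bigl((i+\tfrac12-e)^2-\nu^2\bigr)=1+O(z^{-1/2}).$$
Replacing $e_\pm$ by $e=\kappa/(2z)$ changes $\log w_{e_\pm}$ by $O(z^{-N/2})$. Altogether,
\begin{align*}
D(\nu,z)={}&zX(R)-(\nu+\tfrac12)\log(2z)+e\log(2zX(R))+\log\frac{\Gamma(2\nu+1)}{\Gamma(\nu+\frac12+e)}+\log U\\
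&-\nu\log X'(0)-\tfrac12\log\bigl(X'(R)f(R)/\beta\bigr)-\nu s_0+O(z^{-N/2}).
\end{align*}
Now take $N>J$, use the duplication formula, and expand. The quantities $zX(R)-zR$, $e$, $U$, $X'(0)$ and $X'(R)$ are smooth functions of $1/z$ and $\nu^2/z$, both of which are $O(z^{-1/2})$. This gives the stated remainder. Apart from the Gamma factor, the only term which contributes odd powers of~$\nu$ to negative powers of~$z$ is $\nu\log X'(0)$, and this term is even in~$z$.
\end{proof}

\begin{proposition}
\label{prop:high}
Let $N$ be odd and $\mathcal N:=\{-1,0,1,3,5,\dots,N\}$. There are smooth functions $F_n(\nu,z)$ on $(0,\infty)^2$, $n\in\mathcal N$, homogeneous of degree~$-n$, such that for $z\ge1$ and all sufficiently large~$\nu$, independently of~$z$,
$$F(\nu,z)=\sum_{n\in\mathcal N}F_n(\nu,z)+O(z^2\nu^{-N-3}),\qquad\partial_\nu^kF_n=O(z^4\nu^{-2-k})\quad(k\ge0).$$
\end{proposition}

\begin{proof}
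Let $Q:=\nu^2+z^2W$, and let primes denote $s$-derivatives. Since $W=x^2\rho$, we have $W^{(k)}=O(W)$. Hence $Q^{(k)}/Q=O(\min(1,z^2W\nu^{-2}))$ for $k\ge1$. Define
$$T_{-1}:=\sqrt Q,\qquad 2T_{-1}T_{n+1}:=-T_n'-\sum_{i=0}^nT_iT_{n-i}\quad(n\ge-1).$$
For $n\ge0$, the function $T_n$ is $Q^{-n/2}$ times a polynomial without constant term in the $Q^{(k)}/Q$, $k\ge1$. It follows that $T:=\sum_{n=-1}^NT_n$ is positive for large~$\nu$, and that
$$\mathcal E:=T'+T^2-Q=O(z^2W\nu^{-N-2}).$$
The function $\omega:=u'/u-T$ tends to~$0$ as $s\to-\infty$ and satisfies $\omega'+(u'/u+T)\omega=-\mathcal E$. Since $u'/u\ge\nu$, we obtain $\int|\omega|\le\nu^{-1}\int|\mathcal E|=O(z^2\nu^{-N-3})$, all integrals being taken over $(-\infty,s_0)$. As $D=\int(u'/u-\nu)$, the expansion holds with
$$F_{-1}:=\int\Bigl(\sqrt Q-\nu-\frac{z^2W}{2\nu}\Bigr)=-\int\frac{z^4W^2}{2\nu(\sqrt Q+\nu)^2},\qquad F_n:=\int T_n\quad(0\le n\le N).$$
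Homogeneity and the bounds on derivatives can be read off from these formulas.

It remains to see that $F_n=0$ for even $n\ge2$. As in Lemma~\ref{lem:residue}(iii), the formal sum of the even $T_n$ is $-\frac12$ times the logarithmic derivative of the sum of the odd ones. So for even $n\ge2$, $T_n$ is the derivative of $Q^{-n/2}$ times a polynomial without constant term in the $Q^{(k)}/Q$. This primitive vanishes at $-\infty$, and also at~$s_0$, where $W$ is locally constant.
\end{proof}

We fix $\varphi\in C^\infty([0,\infty))$ with $\varphi=1$ on $[0,1]$ and $\varphi=0$ on $[2,\infty)$. We write $\fp\int_0^\infty$ for the constant term in the expansion of $\int_0^Y$ as $Y\to\infty$.

\begin{lemma}
\label{lem:cutoff}
Let $\Phi$ be holomorphic near $\{\Re\nu\ge0\}$ and real on $[0,\infty)$. Assume that $\Phi(\nu)\sim\Pi(\nu)\log\nu+\sum_{l\le l_0}\phi_l\nu^l$ as $\nu\to\infty$ in this half-plane, where $\Pi$ is a polynomial and $l$ runs through integers. Put $\res\Phi:=\phi_{-1}$. Then, as $\Lambda\to\infty$,
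$$\sum_{m\in\mathbb Z}\varphi\Bigl(\frac{\nu_m}\Lambda\Bigr)\Phi(\nu_m)\sim\Sigma(\Phi)+2\beta\res\Phi\cdot\log\Lambda+\sum_{0\ne k\le k_0}(\alpha_k+\alpha_k'\log\Lambda)\Lambda^k$$
with certain constants $\Sigma(\Phi),\alpha_k,\alpha_k'$. Moreover,
$$\res\Phi=\frac2\pi\fp\int_0^\infty\Re\Phi(iy)\,dy,$$
and if $\res\Phi=0$, then
$$\Sigma(\Phi)=-2\beta\fp\int_0^\infty\Im\Phi(iy)\coth(\pi\beta y)\,dy.$$
In particular, $\Sigma$ vanishes on even polynomials.
\end{lemma}

\begin{proof}
Comparison with the Riemann zeta function shows that $\zeta_\Phi(\sigma):=\sum_{m\ne0}\Phi(\nu_m)\nu_m^{-\sigma}$ extends meromorphically, with polynomial growth in vertical strips. Its poles lie at integers and have order at most two. At~$0$ the pole is at most simple, with residue $2\beta\res\Phi$. The Mellin transform of~$\varphi$ decays rapidly in vertical strips, and its only pole is a simple one at~$0$ with residue~$1$. Mellin inversion gives the expansion.

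Let $\Psi(\nu):=\int_0^\nu\Phi$. At infinity, $\Psi$ is the sum of a real constant~$\Psi_0$, of $\res\Phi\cdot\log\nu$, of multiples of $\nu^k$ and $\nu^k\log\nu$ with $k\ge1$, and of a term $o(1)$. Setting $\nu=iY$ gives
$$i\fp\int_0^\infty\Phi(iy)\,dy=\Psi_0+\frac{i\pi}2\res\Phi.$$
The imaginary part is the formula for $\res\Phi$, and the real part says that $\Psi_0=-\fp\int_0^\infty\Im\Phi(iy)\,dy$.

If $\res\Phi=0$, then $\Sigma(\Phi)=\Phi(0)+\zeta_\Phi(0)$. By the same Mellin argument, this is also the constant term of $\sum_m\Phi_\Lambda(\nu_m)$, where $\Phi_\Lambda(\nu):=\Phi(\nu)e^{-\nu/\Lambda}$. The Abel--Plana formula (\cite{Ol74}, Chapter~8) reads
$$\sum_{m\in\mathbb Z}\Phi_\Lambda(\nu_m)=2\beta\int_0^\infty\Phi_\Lambda(\nu)\,d\nu-4\beta\int_0^\infty\frac{\Im\Phi_\Lambda(iy)}{e^{2\pi\beta y}-1}\,dy.$$
Integration by parts shows that the first integral has constant term~$\Psi_0$. In the second we may let $\Lambda\to\infty$. The claim follows from $1+2/(e^{2\pi\beta y}-1)=\coth(\pi\beta y)$.
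\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formulas}]
By Stirling's series, Lemma~\ref{lem:cutoff} applies to all functions of~$\nu$ in Proposition~\ref{prop:low}. For odd~$k$, the expansion of $\psi^{(k-1)}(\nu+\frac12)$ contains only even powers of~$\nu$ and possibly $\log\nu$. Hence $\res\gamma_j=0$ for odd~$j$.

Fix $K\in\mathbb N$, and choose $J$ and an odd $N>J$ sufficiently large. Let $\epsilon$ be such that $\Lambda:=\epsilon z$ lies in $[z^{1/8},\frac12z^{1/4}]$, and split the sum in~\eqref{eq:sum} by means of $\varphi(\nu_m/\Lambda)$.

For the large~$\nu_m$ we use Proposition~\ref{prop:high}. By Poisson summation and the bounds on derivatives, we may replace the sum of $(1-\varphi(\nu_m/\Lambda))F_n(\nu_m,z)$ by
$$2\beta\int_0^\infty\Bigl(1-\varphi\Bigl(\frac\nu{\epsilon z}\Bigr)\Bigr)F_n(\nu,z)\,d\nu,$$
with an error $O(z^{-K})$. By homogeneity, this integral is $z^{1-n}$ times a function of~$\epsilon$.

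For the $O(z^{1/4})$ small~$\nu_m$ we use Proposition~\ref{prop:low}, Lemma~\ref{lem:cutoff}, and $\sum_{m\ne0}\varphi(\nu_m/\Lambda)/\nu_m=2\beta\log\Lambda+\mathrm{const}+O(\Lambda^{-\infty})$. In the terms which contain $\log\Lambda$ but no power of~$\Lambda$ we write $\log\Lambda=\log z+\log\epsilon$. These terms carry even powers of~$z$, of the form $z^{1-n}$ with $n\in\mathcal N$. We arrive at
\begin{equation}
\label{eq:assemble}
\mathcal D(z)=\mathcal P(z)+\sum_{n\in\mathcal N}g_n(\epsilon)z^{1-n}+\mathcal R(z,\Lambda)+O(z^{-K}),
\end{equation}
uniformly in~$\epsilon$. Here the $g_n$ are certain functions. The term $\mathcal R$ is a finite linear combination of products of $z^a\Lambda^k$, where $a,k\in\mathbb Z$ and $k\ne0$, with powers of $\log z$ and $\log\Lambda$. Finally, up to a linear combination of $z^2\log z$ and $\log z$,
$$\mathcal P(z)=-\sum_{j\le J\text{ odd}}\Sigma(\gamma_j)z^{-j}-2\beta\sum_{j\le J\text{ even}}\res\gamma_j\cdot z^{-j}\log z.$$

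To remove the unknown~$g_n$, let $(\mathcal Sh)(z):=h(2z)$ and $\mathcal L:=\prod_{n\in\mathcal N}(\mathcal S-2^{1-n})$. Fix an irrational $\delta\in(\frac18,\frac14)$. For large~$z$ we apply~\eqref{eq:assemble} at each of the finitely many points $2^iz$ occurring in~$\mathcal L$, always with the same $\epsilon=z^{\delta-1}$. The terms with~$g_n$ cancel. Thus $\mathcal L(\mathcal D-\mathcal P)(z)$ is, up to $O(z^{-K})$, a linear combination of terms $z^a\log^iz$ with irrational~$a$. By~\ref{not:model}(ii) it also has an expansion in which all exponents are integers. Hence $\mathcal L(\mathcal D-\mathcal P)=O(z^{1-K})$.

For $1\le j<N$, the operator $\mathcal L$ maps $z^{-j}$ ($j$ odd) and $z^{-j}\log z$ ($j$ even) to nonzero multiples of~$z^{-j}$, and it annihilates $z^{-j}$ for even~$j$. Since $K$ was arbitrary, \eqref{eq:watson} now gives
\begin{equation}
\label{eq:bc}
\Gamma(\tfrac j2)b_{j/2}(C)=\Sigma(\gamma_j)\quad(j\text{ odd}),\qquad\Gamma(j)c_j(C)=-\beta\res\gamma_{2j}.
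\end{equation}

It remains to evaluate these numbers. For $\nu=iy$ the series $\eta$ has real coefficients, and it is odd in~$z$. The reflection formula
$$\Gamma(\tfrac12+\eta+iy)\,\Gamma(\tfrac12-\eta-iy)=\frac\pi{\cos(\pi\eta)\cosh(\pi y)-i\sin(\pi\eta)\sinh(\pi y)}$$
therefore yields, by taking arguments and absolute values,
\begin{align*}
\sum_{j\text{ odd}}\Im\gamma_j(iy)z^{-j}&=\tfrac12\arctan\bigl(\tanh(\pi y)\tan(\pi\eta)\bigr),\\
\sum_{j\text{ even}}\Re\gamma_j(iy)z^{-j}&=-\tfrac14\log\Bigl(1-\frac{\sin^2(\pi\eta)}{\cosh^2(\pi y)}\Bigr).
\end{align*}
We insert this into Lemma~\ref{lem:cutoff} and~\eqref{eq:bc}. In the first integral we may subtract $\pi\eta$, because the finite part of the integral of a polynomial is zero. This proves \eqref{eq:B} and~\eqref{eq:C}.
\end{proof}

\begin{remark}
\label{rem:first}
Put
$$w_\beta(y):=\frac{\tanh(\pi y)}{\tanh(\pi\beta y)}-1=\frac{\sinh(\pi(1-\beta)y)}{\cosh(\pi y)\sinh(\pi\beta y)}.$$
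The lowest terms of \eqref{eq:B} and~\eqref{eq:C} are
\begin{align*}
b_{1/2}(C)&=-\frac{\sqrt\pi}2f''(0)\int_0^\infty(y^2+\tfrac14)w_\beta(y)\,dy,\\
c_1(C)&=-\frac{\pi f''(0)^2}{8\beta}\int_0^\infty(y^2+\tfrac14)^2\sech^2(\pi y)\,dy=-\frac{f''(0)^2}{60\beta}.
\end{align*}
The second value is the known one. The first is a new expression for the coefficient computed in~\cite{Sc25}. It shows that $b_{1/2}(C)$ has the sign of $(\beta-1)f''(0)$.
\end{remark}

\section{Spectral determination of the metric at the singularity}
\label{sec:inverse}

\noindent
We now turn to the main result. Quantities with a tilde refer to a second surface~$\tilde M$.

\begin{theorem}
\label{thm:main}
There are countable sets $E_\ell\subset(\frac12,1)$, $\ell\ge1$, with $E_1\subset(\frac23,1)$, such that the following holds. Let $M$ be a surface with exactly one conical singularity, of finite index~$\ell$ and with $\beta\notin E_\ell$. Let $\tilde M$ be a surface with the same heat trace expansion, for example an isospectral one. Denote the Euler characteristics of their completions by $\chi$ and~$\tilde\chi$. Assume one of the following:
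\begin{itemize}
\item[(a)] $\tilde\chi=\chi$, and $\tilde M$ has at most one singularity;
\item[(b)] $\beta<1$, $\tilde\chi\ge\chi$, and no singularity of~$\tilde M$ has cone angle~$2\pi$.
\end{itemize}
Then $\tilde M$ has exactly one singularity, and $\tilde f^{(n)}(0)=f^{(n)}(0)$ for all $n\ge0$.
\end{theorem}

By an \emph{analytic sphere of revolution} we mean a metric $dr^2+f(r)^2d\theta^2$ with $f$ real analytic on $[0,L]$ and positive on $(0,L)$, where each of the poles $r=0$, $r=L$ is either a smooth point or a conical singularity of angle different from~$2\pi$. It is a \emph{teardrop} if exactly one pole is singular. The Taylor series of~$f$ at that pole determines~$f$, and hence its next zero~$L$. So Theorem~\ref{thm:main} implies:

\begin{corollary}
\label{cor:teardrop}
Let $M$ be an analytic teardrop whose tip has finite index~$\ell$ and $\beta\notin E_\ell$. Then every analytic teardrop isospectral to~$M$ is isometric to~$M$. If $\beta<1$, the same is true of every analytic sphere of revolution isospectral to~$M$.
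\end{corollary}

The example in the introduction has $\ell=1$ and $\beta=\frac12$.

The proof of Theorem~\ref{thm:main} is an induction in which each step recovers two Taylor coefficients of~$\rho$ from two heat coefficients. We begin with the terms of~$\eta$ that matter for this. For $k\ge0$ let
$$P_k(y):=\frac12\prod_{i=1}^k\frac{2i-1}{2i}\bigl(y^2+(i-\tfrac12)^2\bigr).$$

\begin{lemma}
\label{lem:coeffs}
\begin{itemize}
\item[(i)] The coefficient of $p_{2k-1}$ in $\eta_{2k-1}(iy)$ is $P_k(y)$.
\item[(ii)] Let $\ell,m\ge1$ and $k=\ell+m$. The coefficient of $p_{2\ell-1}p_{2m}$ in $\eta_{2k-1}(iy)$ is $-h_{\ell,m}(y)P_k(y)$, where $h_{\ell,m}$ is positive, bounded, and strictly increasing on $[0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:residue}(iii) for $Q=z^2\rho-(y^2+\frac14)x^{-2}$. Let $\mu_n:=z^2\Res(x^nG)$, so that $\partial\eta/\partial p_n=\mu_n$ for $n\ge1$. Multiply the equation $G'''=4QG'+2Q'G$ by $x^{n+1}$, take residues, and integrate by parts. The result is
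$$n(n^2-1)\Res(x^{n-2}G)=\Res\bigl((4(n+1)x^nQ+2x^{n+1}Q')G\bigr).$$
By homogeneity we may set $z=1$ and work with formal power series in the~$p_l$. Then the last equation becomes
\begin{equation}
\label{eq:moments}
\sum_{l\ge0}(2n+2+l)\,p_l\,\mu_{n+l}=\frac n2(n^2+4y^2)\mu_{n-2}.
\end{equation}

(i) If $\rho=1$, then $G$ is $\frac12$ plus a series in negative even powers of~$x$, so $\mu_{-1}=\frac12$. For $n=2k-1$, equation~\eqref{eq:moments} says that $\mu_{2k-1}=\frac{2k-1}{2k}(y^2+(k-\frac12)^2)\mu_{2k-3}$. Thus $\mu_{2k-1}=P_k$.

(ii) For $m\ge0$ let $N_m$ be the derivative of $\mu_{2m}$ with respect to $p_{2\ell-1}$ at $\rho=1$. For $m\ge1$ this is the coefficient in question. Differentiating~\eqref{eq:moments} with $n=2m$ gives
$$(4m+2)N_m+(4m+2\ell+1)P_{\ell+m}=4m(y^2+m^2)N_{m-1}.$$
So the functions $h_{\ell,m}:=-N_m/P_{\ell+m}$ satisfy $h_{\ell,0}=\ell+\frac12$ and, for $m\ge1$ and $k=\ell+m$,
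$$h_{\ell,m}=\frac{4m+2\ell+1}{4m+2}+\frac{2m}{2m+1}\cdot\frac{2k}{2k-1}\cdot\frac{y^2+m^2}{y^2+(k-\frac12)^2}\cdot h_{\ell,m-1}.$$
Since $m<k-\frac12$, the last fraction is positive, bounded and strictly increasing. The claim follows by induction.
\end{proof}

\begin{remark}
\label{rem:leading}
By~\eqref{eq:arctan}, the integrand in~\eqref{eq:B} is
\begin{equation}
\label{eq:Bexp}
\pi w_\beta\,\eta+O(\eta^3),\qquad\text{and for $\beta=1$ it is}\quad\frac{\pi^3}3\sech^2(\pi y)\,\eta^3+O(\eta^5).
\end{equation}
The integrand in~\eqref{eq:C} is $-\pi^2\sech^2(\pi y)\,\eta^2+O(\eta^4)$.

Suppose that $C$ has index at least~$\ell$, and write $p:=p_{2\ell-1}$. Every monomial of odd weight contains some $p_n$ with odd~$n$. So Corollary~\ref{cor:weights} and Lemma~\ref{lem:coeffs}(i) give
$$\eta(iy,z)=pP_\ell(y)z^{1-2\ell}+O(z^{-1-2\ell}).$$
Consequently $c_j(C)=0$ for $j<2\ell-1$, and
\begin{align}
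\Gamma(2\ell-1)\,c_{2\ell-1}(C)&=-\frac\pi2\beta p^2\int_0^\infty P_\ell^2\sech^2(\pi y)\,dy,\label{eq:clead}\\
\Gamma(\ell-\tfrac12)\,b_{\ell-1/2}(C)&=-\pi\beta p\int_0^\infty P_\ell\,w_\beta\,dy.\label{eq:blead}
\end{align}
If $\beta=1$, then $b_{3\ell-3/2}(C)$ is $p^3$ times a nonzero constant depending only on~$\ell$.

Because of the sign in~\eqref{eq:clead}, different singularities cannot cancel. Thus the first logarithmic term in~\eqref{eq:heat} reveals the least index occurring on the surface.
\end{remark}

\begin{lemma}
\label{lem:J}
We have $\beta\int_0^\infty P_\ell\,w_\beta\,dy=(1-\beta)J_\ell(\beta)$, where $J_\ell$ is positive and strictly decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
With $g_y(\xi):=\coth(\pi y/\xi)$, the identity holds for
$$J_\ell(\beta):=\int_0^\infty P_\ell(y)\tanh(\pi y)\frac{g_y(1/\beta)-g_y(1)}{1/\beta-1}\,dy,$$
where the quotient means $g_y'(1)$ if $\beta=1$. We have $g_y'(\xi)=\frac1{\pi y}(t/\sinh t)^2$ with $t=\pi y/\xi$. So $g_y$ is increasing and strictly convex, and the difference quotient is positive and strictly increasing in~$1/\beta$.
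\end{proof}

\begin{proposition}
\label{prop:angle}
Under the hypotheses of Theorem~\ref{thm:main}, but for arbitrary~$\beta$ in case~{\rm(a)} and arbitrary $\beta<1$ in case~{\rm(b)}, the surface $\tilde M$ has exactly one singularity. It has index~$\ell$, and $\tilde\beta=\beta$ and $\tilde p_{2\ell-1}=p_{2\ell-1}$.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:leading}, $\tilde M$ has singularities, and their least index is~$\ell$. Let $\beta_i$ and $q_i$ be their values of $\beta$ and $p_{2\ell-1}$. Write $p=p_{2\ell-1}\ne0$ and $J=J_\ell$. By \eqref{eq:clead}, \eqref{eq:blead} and~\eqref{eq:const},
\begin{gather*}
\sum\beta_iq_i^2=\beta p^2,\qquad\sum(1-\beta_i)J(\beta_i)q_i=(1-\beta)J(\beta)p,\\
\sum\tau(\beta_i)=\tau(\beta)+2(\chi-\tilde\chi).
\end{gather*}
The first two equations and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:CS}
\tau(\beta)J(\beta)^2\le\sum\tau(\beta_i)J(\beta_i)^2,
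\end{equation}
with equality if there is only one summand.

In case~(a) we have $\tau(\tilde\beta)=\tau(\beta)$. If this number is zero, then $\tilde\beta=\beta=1$. Otherwise $J(\tilde\beta)=J(\beta)$, and $\tilde\beta=\beta$ by Lemma~\ref{lem:J}.

In case~(b) we have $\sum\tau(\beta_i)\le\tau(\beta)$, and all summands are positive. As $\tau$ is strictly decreasing on $(0,1]$, it follows that $\beta_i\ge\beta$, hence $J(\beta_i)\le J(\beta)$, for all~$i$. Now \eqref{eq:CS} forces $\beta_i=\beta$ for all~$i$, and so there is only one singularity.

In both cases, $\tilde p_{2\ell-1}=p$ follows from~\eqref{eq:blead} if $\beta\ne1$, and from the coefficient $b_{3\ell-3/2}$ if $\beta=1$.
\end{proof}

\begin{definition}
\label{def:E}
Let $\ell,m\ge1$ and $\omega:=P_{\ell+m}P_\ell\sech^2(\pi y)$. For $\beta\ne1$ put
$$\Theta_\beta(y):=\frac{w_\beta(y)\cosh^2(\pi y)}{P_\ell(y)}=\frac{\sinh(\pi(1-\beta)y)}{\sinh(\pi\beta y)}\cdot\frac{\cosh(\pi y)}{P_\ell(y)},$$
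and put $\Theta_1:=P_\ell$. With $h=h_{\ell,m}$ and all integrals over $(0,\infty)$, let
\begin{align*}
\delta_{\ell,m}(\beta):={}&\int\omega\int h\Theta_\beta\omega-\int h\omega\int\Theta_\beta\omega\\
={}&\frac12\iint\bigl(h(y)-h(y')\bigr)\bigl(\Theta_\beta(y)-\Theta_\beta(y')\bigr)\omega(y)\omega(y')\,dy\,dy'.
\end{align*}
We define $E_\ell$ as the set of all $\beta>0$ with $\delta_{\ell,m}(\beta)=0$ for some $m\ge1$.
\end{definition}

\begin{proposition}
\label{prop:E}
The set $E_\ell$ is countable and contained in $(\frac12,1)$. Moreover, $E_1\subset(\frac23,1)$.
\end{proposition}

\begin{proof}
Since $h$ is strictly increasing and $\omega>0$, we have $\delta_{\ell,m}(\beta)\ne0$ whenever $\Theta_\beta$ is strictly monotone on $(0,\infty)$. This is clear for $\beta=1$. For the other cases we use
$$\sinh(\pi y)=\pi y\prod_{n\ge1}\Bigl(1+\frac{y^2}{n^2}\Bigr),\qquad\frac{\cosh(\pi y)}{P_\ell(y)}=\mathrm{const}\cdot\prod_{n\ge\ell}\Bigl(1+\frac{y^2}{(n+\frac12)^2}\Bigr).$$

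If $\beta\le\frac12$, then $\sinh(\pi(1-\beta)y)/\sinh(\pi\beta y)$ is nondecreasing, so $\Theta_\beta$ is strictly increasing.

If $\ell=1$ and $\beta\le\frac23$, then $\Theta_\beta$ is a positive multiple of
$$\frac{\sinh(\pi(1-\beta)y)}y\prod_{n\ge1}\frac{1+y^2/(n+\frac12)^2}{1+\beta^2y^2/n^2}.$$
The first factor is strictly increasing. The others are nondecreasing, because $n+\frac12\le n/\beta$.

If $\beta>1$, then
$$-\Theta_\beta(y)=\frac1{y\coth(\pi(\beta-1)y)+y\coth(\pi y)}\cdot\frac{y\coth(\pi y)}{P_\ell(y)}.$$
The first factor is positive and strictly decreasing. So is the second, being a positive multiple of
$$\frac{P_1(y)}{P_\ell(y)}\prod_{n\ge1}\frac{1+y^2/(n+\frac12)^2}{1+y^2/n^2}.$$

Finally, $\Theta_\beta\omega=P_{\ell+m}w_\beta$ for $\beta\ne1$. The function $w_\beta(y)$ is holomorphic in $\Re\beta>0$, and it is bounded and exponentially decaying in~$y$, locally uniformly in~$\beta$. Hence the restriction of $\delta_{\ell,m}$ to $(0,1)$ extends holomorphically to $\Re\beta>0$. It is nonzero at~$\frac12$, so it has only finitely many zeros in $(\frac12,1)$.
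\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:angle}, $\tilde M$ has one singularity~$\tilde C$, and $\tilde\beta=\beta$. In particular, $C$ and $\tilde C$ have the same coefficients $b_{j/2}$ ($j$ odd) and~$c_j$. We prove by induction on $m\ge0$ that
\begin{equation}
\label{eq:ind}
\tilde p_n=p_n\quad\text{for all odd $n\le2(\ell+m)-1$ and all even $n\le2m$.}
\end{equation}
For $m=0$ this is again Proposition~\ref{prop:angle}. Let $m\ge1$, assume~\eqref{eq:ind} for $m-1$, and put $k:=\ell+m$ and $p:=p_{2\ell-1}\ne0$.

Consider a monomial in the~$p_n$ of odd weight $j\le2k-1$ which is nonzero for $C$ or for~$\tilde C$. It has a factor with odd subscript at least $2\ell-1$. So its factors have odd subscripts at most~$j$ or even subscripts at most $j-(2\ell-1)\le2m$. By the induction hypothesis, it has the same value for $C$ and~$\tilde C$ unless it is $p_{2k-1}$ or $p_{2\ell-1}p_{2m}$. Lemma~\ref{lem:coeffs} therefore gives
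$$\eta(iy,z)-\tilde\eta(iy,z)=(u_1-u_2h_{\ell,m}(y))P_k(y)\,z^{1-2k}+O(z^{-1-2k}),$$
where $u_1:=p_{2k-1}-\tilde p_{2k-1}$ and $u_2:=p\,(p_{2m}-\tilde p_{2m})$. Recall also that both $\eta$ and $\tilde\eta$ start with $pP_\ell z^{1-2\ell}$.

We subtract the identities~\eqref{eq:C} for $C$ and~$\tilde C$. The lowest order term of the difference comes from $\eta^2-\tilde\eta^2$. Its vanishing, that is, the equality of the coefficients $c_{k+\ell-1}$, means that
\begin{equation}
\label{eq:first}
\int_0^\infty(u_1-u_2h_{\ell,m})\,\omega\,dy=0,
\end{equation}
with $\omega$ as in Definition~\ref{def:E}. Next we subtract the identities~\eqref{eq:B} and use~\eqref{eq:Bexp}. If $\beta\ne1$, the lowest order term comes from $w_\beta\cdot(\eta-\tilde\eta)$ and corresponds to $b_{k-1/2}$. If $\beta=1$, it comes from $\sech^2(\pi y)(\eta^3-\tilde\eta^3)$ and corresponds to $b_{k+2\ell-3/2}$. In both cases we obtain
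\begin{equation}
\label{eq:second}
\int_0^\infty(u_1-u_2h_{\ell,m})\,\Theta_\beta\,\omega\,dy=0.
\end{equation}
The determinant of the linear system \eqref{eq:first}, \eqref{eq:second} is $-\delta_{\ell,m}(\beta)$, which is nonzero because $\beta\notin E_\ell$. Thus $u_1=u_2=0$, and \eqref{eq:ind} holds for~$m$.

So $\tilde p_n=p_n$ for all~$n$. The theorem now follows from~\ref{not:basic}(iii) and Proposition~\ref{prop:E}.
\end{proof}

\begin{remark}
\label{rem:final}
(i) Each of the functions $\delta_{\ell,m}$ does have a zero in $(\frac12,1)$. It is positive at $\beta=\frac12$. On the other hand, as $\beta\nearrow1$, the function $\Theta_\beta/(1-\beta)$ tends to $\pi y\coth(\pi y)/P_\ell(y)$, which is strictly decreasing. So $\delta_{\ell,m}(\beta)<0$ for $\beta$ slightly less than~$1$.

(ii) For a singularity of infinite index we have $\eta=0$, so all the coefficients in Theorem~\ref{thm:formulas} vanish. Together with Remark~\ref{rem:leading}, this shows that the expansion~\eqref{eq:heat} is free of logarithms if and only if every singularity has infinite index.

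(iii) Case~(a) of Theorem~\ref{thm:main} extends to two surfaces with the same Euler characteristic and the same number of singularities, if on each surface all singularities have the same germ. One only has to divide their contributions by that number. For example, a mirror symmetric analytic sphere of revolution with two conical tips of finite index~$\ell$ and with $\beta\notin E_\ell$ is determined by its spectrum among the mirror symmetric analytic spheres of revolution.
\end{remark}

\end{document}
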